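# Interacting Growth Walk – can random contact energies make it canonical?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Interacting Growth Walk (IGW) on a square lattice, at every finite nonzero growth temperature, has exponentially small overlap with every canonical ensemble with random contact energies. The energies may be quenched or annealed and may have any joint distribution. A summable many-body homopolymer interaction may also be added. The result is sharp: an exact mapping with independent annealed disorder exists if the random couplings have range two, or if the growth temperature is infinite. The proof rests on a pattern theorem for the IGW, which also gives an extensive excess of energy fluctuations and bounds on attrition.

---

A polymer in equilibrium with a poor solvent is commonly modelled by the Interacting Self Avoiding Walk (ISAW), in which every contact (a pair of non-bonded nearest neighbours) lowers the energy by the same amount [1]. A chain that grows faster than it relaxes need not follow this distribution. Sometimes it does: the Kinetic Growth Walk (KGW) [2] on a honeycomb lattice is an ISAW at inverse temperature $\log 2$ [3].

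The Interacting Growth Walk (IGW) [4] biases each step of the KGW towards contacts. Narasimhan, Krishna, Rajarajan and Murthy [5] wrote its growth probability as a Boltzmann factor by giving each configuration its own energy per contact, and interpreted the spread of these energies as self-generated disorder. Their energy is computed from the configuration itself, so it remained open whether any distribution of contact energies produces the IGW. Monte Carlo work later indicated that the square lattice KGW is not an ordinary ISAW [6]. The ISAW partition function can be recovered from the IGW by reweighting [7]. Trapping has been proved for the KGW [8] and studied numerically in the presence of attraction [9].

In this paper, we settle the question on the square lattice for the whole range $0\le\beta_G<\infty$ of inverse growth temperatures. Random contact energies can reproduce the IGW if and only if $\beta_G=0$. For $\beta_G>0$, a single test separates the IGW from all such ensembles with exponentially small error. We also give an exact mapping, valid throughout this range, whose disorder is specified independently of the configuration.

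The walk starts at the origin. We take the energy per contact as the unit and put
$$u=e^{\beta_G},\qquad \xi=1/u,\qquad q=1+\xi+\xi^2 .$$
From ${\bf r}_j$ it moves to an empty neighbour $m$ with probability
$$p=u^{n_m}/Z_j,\qquad Z_j=\sum_{m}u^{n_m},\tag{1}$$
where $n_m$ is the number of contacts this move would create. It is trapped if no neighbour is empty. For an $N$-step configuration $\mathcal C$, let $W(\mathcal C)$ be the product of its step probabilities. The survival probability and the distribution of the surviving walks are
$$S_N=\sum_{\mathcal C}W(\mathcal C),\qquad P_N(\mathcal C)=W(\mathcal C)/S_N .$$

We now specify the equilibrium ensembles. The *contact map* $\mathcal M(\mathcal C)$ lists the triples $(i,j,{\bf r}_j-{\bf r}_i)$ for all contacts. The *state* of a site is either "empty" or the directions of its incoming and outgoing bonds. Consider probability distributions
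$$Q(\mathcal C)\propto G(\mathcal M(\mathcal C))\,\exp\Big[-\sum_X\Phi_X(\mathcal C)\Big].\tag{2}$$
Here $G\ge0$ is arbitrary and $X$ runs over finite sets of sites. The interaction $\Phi_X$ depends only on the states in $X$, vanishes if they are all empty, and is invariant under translations and half-turns. We require
$$\sum_{X\ni0,\ {\rm diam}X>R}\|\Phi_X\|_\infty\le\frac{\Delta}{100},\qquad e^{\Delta}\equiv\frac{(2+u)^2}{3(1+2u)}=1+\frac{(u-1)^2}{3(1+2u)},\tag{3}$$
with diameters in the maximum norm. For $\beta_G>0$, every absolutely summable interaction satisfies Eq. (3) for some integer $R\ge0$. There is no bound on its strength within range $R$.

Let $\mathcal Q_R$ be the set of all mixtures of these distributions. Everything in a mixture may depend on $N$. Taking $G=\exp(-\beta\sum_{\rm contacts}\epsilon_{ij})$, we see that already $\mathcal Q_0$ contains the quenched and the annealed ensembles for any joint law of the $\epsilon_{ij}$ and the bath temperature. Our main result is the following.

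**(I)** *Fix $0<\beta_G<\infty$ and $R$. There is $c>0$ such that, for all large $N$, some set $\mathcal T_N$ of configurations satisfies*
$$P_N(\mathcal T_N)\ge1-e^{-cN},\qquad \sup_{Q\in\mathcal Q_R}Q(\mathcal T_N)\le e^{-cN}.\tag{4}$$

Two exact mappings show that this is sharp. At $\beta_G=0$ we have $Z_j=3-k_j$ for $1\le j<N$, where $k_j\le2$ counts the contacts of monomer $j$ with earlier monomers. The resulting weights $3/(3-k_j)$ appear in Ref. [6]. They are exponential moments of an exponential variable of mean $1/3$. Hence, for independent such variables $\epsilon_j$,
$$P_N(\mathcal C)\propto\Big\langle\exp\sum_{j=1}^{N-1}k_j\epsilon_j\Big\rangle\qquad(\beta_G=0).\tag{5}$$
The KGW is therefore exactly an annealed ensemble with random contact energies.

For general $\beta_G$, we have $W=u^{N_c}\prod_{j<N}Z_j^{-1}$, where $N_c$ is the number of contacts. Let $\nu\in\{0,1\}^{12}$ record which of the sites ${\bf r}_j+{\bf y}$, $0<|{\bf y}|_1\le2$, hold earlier monomers. Then $Z_j^{-1}=f(\nu)$ for a fixed positive function $f$, which we set equal to 1 on trapped states.

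The matrix $t^{|\nu-\sigma|_1}$, indexed by $\nu,\sigma\in\{0,1\}^{12}$, tends to the identity as $t\to0$. For small $t>0$ we can therefore write $f(\nu)=\sum_\sigma w_\sigma t^{|\nu-\sigma|_1}$ with every $w_\sigma>0$. Draw $\sigma$ with probability proportional to $w_\sigma t^{|\sigma|_1}$. Put $V({\bf y})=(2\sigma_{\bf y}-1)\log t$ on the twelve vectors and $V=0$ elsewhere. With independent copies $V_j$ of $V$,
$$P_N(\mathcal C)\propto\Big\langle\exp\Big[\beta_GN_c-\sum_{i<j<N}V_j({\bf r}_i-{\bf r}_j)\Big]\Big\rangle .\tag{6}$$
Thus random pair couplings of range two always suffice.

To prove (I), we need to know which local shapes a surviving walk contains. A *pattern* is a self avoiding path from $(K,0)$ to $(K,1)$ whose other sites lie in the interior of the window $\Lambda=[-K,K]^2$. It *occurs* at a lattice isometry $g$ if its image under $g$ is a subpath of the walk, traversed in the same direction, and $g\Lambda$ contains no other monomer.

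**(II)** *For every $0\le\beta_G<\infty$ and every pattern, there are $\alpha,c>0$ such that, for all large $N$, the pattern occurs at least $\alpha N$ times with $P_N$-probability at least $1-e^{-cN}$.*

This is the analogue of Kesten's theorem for equally weighted walks [10] (see [11] for recent extensions) and of Madras's theorem for weighted clusters [12]. Those theorems do not cover the IGW, whose weight depends on the order in which neighbouring strands were grown. We first deduce (I) from (II) by exchanging two patterns, a device that also goes back to Ref. [10].

Take $K=R+10$ and join the following points by straight segments:
$$(K,0),\ (K-1,0),\ (K-1,-2),\ (1-K,-2),\ (1-K,2),\ (K-1,2),\ (K-1,1),\ (K,1).$$
Pattern A is this path with the detour $(2,-2)\to(2,0)\to(-2,0)\to(-2,-2)$ on its lower side. Pattern B has instead the detour $(-2,2)\to(-2,0)\to(2,0)\to(2,2)$ on its upper side (Fig. 1). They have equal lengths and differ only in $Y=[-2,2]^2$.

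```
 y= 2   o->o->o->o->o->o->o        o->o           o->o
                                      |           |
 y= 1                                 o           o
                                      |           |
 y= 0      o<-o<-o<-o<-o              o->o->o->o->o
           |           |
 y=-1      o           o
           |           |
 y=-2   o<-o           o<-o        o<-o<-o<-o<-o<-o<-o
                (A)                        (B)
```
*FIG. 1. The two patterns for $|x|\le3$. The lower strand is grown first. A half-turn exchanges the two pictures.*

In either pattern, each step starting at $|x|\le4$ has three available sites and chooses one that makes no contact. Its probability is $1/3$, except from these starting sites:

| Pattern | Probability $1/(2+u)$ | Probability $1/(1+2u)$ |
|---|---|---|
| A | $(2,-1)$, $(1,0)$, $(-2,-1)$, $(-3,-2)$, and $(x,2)$ for $-2\le x\le2$ | none |
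| B | $(-2,1)$, $(-2,0)$, $(0,0)$, $(1,0)$, $(2,0)$, $(2,1)$, $(3,2)$ | $(-1,0)$ |

All other steps of the walk have the same probability in both cases. Replacing A by B therefore multiplies $W$ by exactly $e^\Delta$.

Call an occurrence of A or B a *switch*. The window of one switch cannot meet the centre $gY$ of another. If it did, it would contain one of the occupied corners of $gY$, and the two subpaths would overlap there. They are distinct, since a subpath determines its isometry, and they have equal lengths. So an end of the other subpath would lie in the interior of $g\Lambda$. Its second end, being adjacent to the first, would also lie in $g\Lambda$. Both ends would then belong to the subpath at $g$, which is impossible.

Switches can thus be toggled independently, without creating or destroying any. The configurations split into classes, a class with $n$ switches having $2^n$ members. Under $P_N$, given the class, the switches are independent and each is B with probability $\rho=(1+e^{-\Delta})^{-1}$.

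Toggling does not change $\mathcal M$, because the monomers whose positions change have no contacts. Nor does it change the sum of the $\Phi_X$ with ${\rm diam}X\le R$. Indeed, those $X$ that meet $gY$ lie in $g[-R-2,R+2]^2$, where a half-turn exchanges the two configurations. By Eq. (3), the remaining terms change by at most $2\cdot25\cdot\Delta/100=\Delta/2$.

Under any distribution (2), given the class and the other switches, a switch is therefore B with probability at most $\rho'=(1+e^{-\Delta/2})^{-1}<\rho$. The number of B's is then stochastically dominated by a binomial variable with parameters $n,\rho'$.

Let $\mathcal T_N$ consist of the configurations with at least $\alpha N$ switches, of which a fraction at least $(\rho+\rho')/2$ are B. In every class with $n\ge\alpha N$, Hoeffding's inequality [13] bounds both error probabilities by $\exp[-\alpha N(\rho-\rho')^2/2]$. This bound passes to mixtures, and together with (II) it proves (I).

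We now turn to (II). We show that a surviving walk is imperfectly packed in many places, and that a hole can be opened at each of them without changing the order of growth. Constants may depend on $\beta_G$ and $K$.

Two elementary bounds will be used. A step has probability at least $p_*=1/(4u^3)$, and this probability depends only on the 13 sites within $\ell^1$ distance two of its start. Hence, if $\mathcal C$ and $\mathcal C'$ visit the same sites outside a set $X$ in the same order,
$$W(\mathcal C')\ge p_*^{13|X|}\,W(\mathcal C).\tag{7}$$
Also, some side of the bounding rectangle of a walk contains a bond. Otherwise each side would contain an end of the walk with an inward bond, and four ends would be needed. Pulling such a bond outwards by one unit adds two steps, and this map is at most four-to-one. Since $S_n$ is nonincreasing, Eq. (7) gives
$$S_n\le A^{|n-N|}S_N\quad(n,N\ge1),\qquad A=4p_*^{-26}.\tag{8}$$

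The first step is to show that, for some $\eta>0$ and all large $N$,
$$S_N\ge q^{-N/2}e^{2\eta N}.\tag{9}$$
Let *track* $k$ be the staircase of sites with $y-x\in\{2k,2k+1\}$, and let $[s,k]$ be its site with $x+y=s$. For odd $s$, the site $[s,k]$ is adjacent to $[s\pm1,k+1]$.

Suppose a walk follows track $k$, with track $k-1$ locally full, and with track $k+1$ and the sites ahead locally empty. At even $s$ its step is forced. At odd $s$ the three available sites make 2, 1 and 0 contacts, and the walk stays on the track with probability $1/q$.

Put $L=10(n+1)$ and fill $3n$ tracks in succession, the even ones from $s=0$ to $L-1$ and the odd ones from $s=L$ to $1$. This walk has $N_0=3nL-1$ steps. Group the tracks into triples $k,k+1,k+2$. In a triple with $k$ even, allow a *defect* at any subset of the positions $s=10,20,\dots,10n$.

At a defect, track $k$ is cut between $s+1$ and $s+5$, track $k+1$ between $s$ and $s+5$, and track $k+2$ between $s+2$ and $s+6$. The sites in between are removed, and the six ends are joined by
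$$[s+1,k]\to[s,k+1],\qquad [s+5,k+1]\to[s+6,k+2],$$
$$[s+2,k+2]\to[s+3,k+1]\to[s+4,k+1]\to[s+5,k].$$
For odd $k$, use the mirror image under $s\mapsto L-s$. The result is a self avoiding walk that fills all three tracks up to each defect before passing beyond it.

A defect shortens the walk by 8 steps. It disturbs the step probabilities found above at no more than 11 positions on each of 4 tracks. The first track and the track ends account for another $O(n)$ steps. With $d$ defects we thus have $W\ge q^{-N_0/2}p_*^{44d+O(n)}$. Summing over the defect sets and using Eq. (8),
$$(n^2+1)S_{N_0}\ge q^{-N_0/2}\,p_*^{O(n)}\,\big(1+p_*^{44}A^{-8}\big)^{n^2}.$$
Since $N_0\sim30n^2$, monotonicity of $S_N$ gives Eq. (9).

The second step is to show that almost perfectly packed walks cannot attain the weight (9). A *hairpin* is a plaquette with three bonds. A monomer is *flawed* if it belongs to a hairpin or if one of its eight surrounding sites is empty. Let $F$ count the flawed monomers. We claim that, for some $\delta\in(0,1)$ and all large $N$,
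$$P_N(F\le\delta N)\le e^{-\eta N}.\tag{10}$$

A monomer ${\bf r}$ is a *corner of type* ${\bf d}=(d_1,d_2)\in\{\pm1\}^2$ if its bonds lead to ${\bf r}+d_1{\bf e}_1$ and ${\bf r}+d_2{\bf e}_2$. If it is not flawed, ${\bf r}+{\bf d}$ is occupied and is bonded to neither of these two sites. So ${\bf r}+{\bf d}$ is an end of the walk or a corner of the same type. The corners therefore form at most $F+8$ *rays*, by which we mean maximal runs ${\bf r},{\bf r}+{\bf d},\dots$ of type ${\bf d}$.

Perpendicular rays cannot cross at a site, since a corner has only one type. Suppose they crossed in the plaquette between ${\bf r}$ and ${\bf r}+{\bf d}$. The corner ${\bf r}+d_1{\bf e}_1$ is bonded to ${\bf r}$, so it would also be bonded to ${\bf r}+{\bf d}$. This contradicts the type of ${\bf r}+{\bf d}$. Hence perpendicular rays never cross.

Mark the flawed monomers, the ends of the walk and the ends of the rays. There are at most $3F+18$ marks. Divide the lattice into $M\times M$ cells, with $M\ge10$. A visited cell is *clean* if the concentric square of side $5M$ has no mark. At most $25(3F+18)$ visited cells are not clean.

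The large square around a clean cell is fully occupied, and rays run right across it. Enlarge the cell by two sites on each side. Perpendicular rays meeting this enlarged cell would cross inside the large square. So, after a reflection, all its corners have type $\pm(1,-1)$.

Every site of the enlarged cell then has one bond to the north or east, and one to the south or west. The sites ${\bf r}$ and ${\bf r}+(-1,1)$ must make the same choice between north and east. Otherwise ${\bf r}+{\bf e}_2$ would have both or neither of its south and west bonds. The strands in the enlarged cell are therefore pieces of the translates $\Gamma+k(-1,1)$ of one monotone path $\Gamma$. In particular, a clean cell has at most $2\cdot4^M$ bond configurations.

Each strand is grown during one time interval, and its contacts are with the two adjacent strands. Call it *early* if it precedes both, *late* if it follows both, and *intermediate* otherwise.

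A step on an early strand chooses a site without contacts from three available sites, so $p\le1/3\le1/q$. A step on a late strand has $p\le1$. Each of the $2M-1$ antidiagonals of the cell meets consecutive strands, so it has at most one more late site than early sites. If the cell has $n'$ sites of these two kinds, their steps contribute at most $q^{-n'/2+M}$ to $W$.

On an intermediate strand, let $\kappa$ be the number of neighbours that a site has in the earlier adjacent strand. It equals 1 at straight sites, and alternately 2 and 0 at the corners. Let $\kappa^-$ and $\kappa^+$ be its values at the preceding and following monomers. The chosen step makes $\kappa^+$ contacts and has $2-\kappa$ rivals. If $\kappa^-=2$, one rival lies inside the preceding corner and makes at least one contact. Thus
$$\frac1p\ge1+(2-\kappa)\xi^{\kappa^+}\ \text{ always},\qquad \frac1p\ge1+\xi^{\kappa^+-1}+(1-\kappa)\xi^{\kappa^+}\ \text{ if }\kappa^-=2.\tag{11}$$

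Cut the part of the strand in the cell just before each site with $\kappa=2$. A complete block consists of a 2, then $i$ ones, a 0, and $j$ ones, and it is followed by a 2. Eq. (11) bounds the product of $1/p$ over the block from below by

| | $j=0$ | $j\ge1$ |
|---|---|---|
| $i=0$ | $q$ | $(2+\xi)(1+\xi^2)(1+\xi)^{j-1}$ |
| $i\ge1$ | $2(1+2\xi^2)(1+\xi)^{i-1}$ | $2(1+2\xi)(1+\xi^2)(1+\xi)^{i+j-2}$ |

Every entry is at least $q(1+\xi)^{i+j}$. This follows, for $0<\xi\le1$, from
$$(2+\xi)(1+\xi^2)-q(1+\xi)=1-\xi,\qquad 2(1+2\xi^2)-q(1+\xi)=(1-\xi)(1-\xi+\xi^2),$$
together with $1+2\xi\ge q$ and $2(1+\xi^2)\ge(1+\xi)^2$. Since $1+\xi\ge\sqrt q$, a block contributes at most $q^{-1/2}$ per site.

All but at most three of the sites outside complete blocks have $\kappa,\kappa^+\le1$, and hence $p\le q^{-1/2}$. At most $2M$ strands meet the cell. So, whatever the order and direction of the strands, a clean cell contributes at most $q^{-M^2/2+4M}$ to $W$.

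The visited cells form a connected set containing the cell of the origin. There are at most $16^n$ such sets of $n$ cells, as one sees by touring a spanning tree. At most $(N+1)/M^2$ cells are clean, and any other cell has at most $16^{M^2}$ bond configurations. The bonds determine the walk. Choosing the cells, which of them are clean, and their bonds, we obtain
$$\sum_{F\le\delta N}W\le q^{-N/2}\exp\big[O(N/M+M^2\delta N+M^2)\big],$$
with absolute implied constants. Take $M$ large and then $\delta$ small, so that the exponent is below $\eta N$. Division by Eq. (9) proves Eq. (10).

The third step is a geometric statement.

**(III)** *Given $\vartheta>0$ and a positive integer $H$, the following holds for all large $L$. Suppose an $L\times L$ box contains neither end of a walk and has at least $\vartheta L^2$ empty sites. Then subpaths inside the box can be rerouted, each keeping its two ends, so that the walk stays self avoiding and a square ${\bf o}+[-H,H]^2$ in the box is empty.*

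Write $\Sigma_\ell={\bf o}+[-\ell,\ell]^2$. We first show that, for any $\ell_0$ and all large $L$, the box contains some $\Sigma_\ell$ with $\ell\ge\ell_0$ and the following property. Any two of its plaquettes are joined within it by a path of adjacent plaquettes that crosses at most $(2-\vartheta)\ell$ bonds.

Suppose this fails along a sequence $L\to\infty$, and rescale the boxes to the unit square. The indicators that a site has a north bond and an east bond become bounded step functions. Along a subsequence they have weak-\* limits $f_1,f_2$. The bonds inside a box do not outnumber its monomers, so $\int(f_1+f_2)\le1-\vartheta$.

Choose an interior Lebesgue point $z$ of both functions with $f_1(z)+f_2(z)\le1-\vartheta$, and an integer $m>8/\vartheta$. In a small enough square about $z$, the average of $f_1$ on each of $m$ equal horizontal strips is below $f_1(z)+1/m$. The same holds for $f_2$ on $m$ vertical strips.

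For large $L$, approximate this square by a lattice square $\Sigma_\ell$, so that $\ell\to\infty$. Each horizontal strip then contains a row of plaquettes crossing at most $2\ell(f_1(z)+1/m)$ bonds. Each vertical strip contains a column crossing at most $2\ell(f_2(z)+1/m)$ bonds. Join two plaquettes by way of such a row in the strip of the first and such a column in the strip of the second. This path crosses at most $2\ell(1-\vartheta+4/m)+O(1)<(2-\vartheta)\ell$ bonds, a contradiction.

We now push the walk away from the centre of $\Sigma_\ell$. The construction is in the spirit of the cut criterion for disjoint paths in a disc [14], but we give it directly.

An *arc* is an excursion of the walk from the boundary of $\Sigma_\ell$ through its interior and back to the boundary. Arcs are disjoint, ends included, because a boundary site has at most one interior neighbour. They cut the square into regions whose adjacency graph is a tree, with the arcs as its edges. Its diameter is at most $(2-\vartheta)\ell$, so we can root it at a region within distance $(1-\vartheta/2)\ell+1$ of all others. For large $\ell_0$, every arc $\gamma$ then has a depth $k$ with $1\le k\le\ell-H-1$.

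Let $D_\gamma$ be the closed part of $\Sigma_\ell$ that $\gamma$ cuts off from the root. Take the plaquettes of $D_\gamma$ outside $\Sigma_{H+k}$. Consider the lattice edges, not on $\partial\Sigma_\ell$, that have such a plaquette on exactly one side.

In this edge set every interior site has even degree. On $\partial\Sigma_\ell$, the two ends of $\gamma$ have degree one and all other sites have degree zero, because no plaquette of the outermost ring was removed. The set therefore contains a self avoiding path $\gamma'$ joining the ends of $\gamma$. By construction,
$$\gamma'\subset D_\gamma\cap\big(\gamma\cup\partial\Sigma_{H+k}\big),\qquad \gamma'\cap{\rm int}\,\Sigma_{H+k}=\emptyset.\tag{12}$$

The new arcs are disjoint. This is clear if $D_{\gamma_1}$ and $D_{\gamma_2}$ are disjoint. Otherwise we may assume $D_{\gamma_2}\subset D_{\gamma_1}\setminus\gamma_1$ and $k_2>k_1$. By Eq. (12), $\gamma_2'$ then avoids both $\gamma_1$ and $\partial\Sigma_{H+k_1}$, and hence $\gamma_1'$. Replacing each $\gamma$ by $\gamma'$ empties $\Sigma_H$ and proves (III). A box that was visited remains visited.

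The last step is to insert the pattern and count. Put $\theta=\delta/50$ and $H=6K+6$, and fix $L\ge1/\theta$ large enough for (III) with $\vartheta=\theta/2$. Divide the lattice into $L\times L$ boxes. Call a visited box *loose* if it contains at least $\theta L^2$ empty sites or at least $\theta L^2$ hairpins.

Any other visited box has more than $(1-\theta)L^2$ monomers, of which at most $8\theta L^2+4\theta L^2+4L\le16\theta L^2$ are flawed. Such boxes account for at most $\delta N/2$ flaws. So if $F>\delta N$, there are at least $\delta N/(2L^2)$ loose boxes.

Surround each loose box by the concentric square $X$ of side $7L$. These squares fall into 49 classes of disjoint squares. For large $N$ we can thus select, within one class, $n=\lceil bN\rceil$ squares containing no end of the walk, where $b=\delta/(100L^2)$.

In any selected square we can create an occurrence of the pattern. If its central box has $\theta L^2$ hairpins, at least a quarter of them are mutually disjoint. Replacing each of these by its fourth side empties at least $\theta L^2/2$ sites. In either case (III) applies and gives an empty square, whose centre we take as the origin of coordinates.

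Let ${\bf s}=(s_1,s_2)$ be a monomer of least $\ell^1$ norm, so that $H<|{\bf s}|_1\le2L$. By symmetry, assume $s_1\ge s_2\ge0$. Then $s_1>3K+3$. All sites of smaller norm are empty, so ${\bf s}$ is bonded to ${\bf s}+{\bf e}_2$ (after a reflection, if $s_2=0$).

Put ${\bf s}'={\bf s}+{\bf e}_2-{\bf e}_1$. If ${\bf s}'$ is empty, delete that bond and join ${\bf s}+{\bf e}_2$ to ${\bf s}'$. If ${\bf s}'$ is occupied, it too must be bonded to ${\bf s}+{\bf e}_2$, and we delete the monomer ${\bf s}+{\bf e}_2$. Either way, the walk is now cut at ${\bf s}$ and ${\bf s}'$.

Extend both cut ends westwards to $x=s_1-K-3$. Join them by the pattern, reflected in the line $y=s_2+\tfrac12$ if the direction of travel requires it. The two extensions and the whole window have norm below $|{\bf s}|_1$, so they were empty. The entire operation takes place inside $X$ and preserves the order of the monomers outside $X$.

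Let $\mathcal B$ be the set of walks with $F>\delta N$ and fewer than $\alpha N$ occurrences. Put $k=\lceil\alpha N\rceil$. For each walk in $\mathcal B$, operate in any $k$ of its $n$ squares. By Eq. (7), the weight falls by at most a constant to the power $k$. The length changes by at most $49L^2k$.

Every new occurrence has a window meeting an altered square, so the image has $O(k)$ occurrences. The altered squares are among those containing an occurrence, and so can be identified in $2^{O(k)}$ ways. Their former bonds can be restored in at most $16^{49L^2k}$ ways. Summing over the images and using Eq. (8),
$$\binom nk\sum_{\mathcal C\in\mathcal B}W(\mathcal C)\le B^k\,S_N,\tag{13}$$
where $B\ge1$ does not depend on $\alpha$ or $N$. For $\alpha=b/(4B)$ and large $N$, this gives $P_N(\mathcal B)\le(Bk/n)^k\le2^{-k}$. With Eq. (10), this proves (II) and completes the proof of (I).

Two consequences bear on the simulations of Ref. [5]. The total dimensionless energy assigned there to a configuration is $\log W$ plus a constant. For an ISAW, the variance of the log-probability is the heat capacity, and its variance at fixed contact map is zero. For the IGW, the toggling classes refine the contact map. The variance of $\log W$ within a class with $n$ switches is $n\Delta^2\rho(1-\rho)$. Hence, for $0<\beta_G<\infty$ and large $N$,
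$$\big\langle{\rm Var}(\log W\mid\mathcal M)\big\rangle\ge\tfrac12\alpha\Delta^2\rho(1-\rho)\,N .\tag{14}$$
So an extensive part of the fluctuations is not determined by the contacts. This holds at every finite nonzero growth temperature. It does not locate the specific heat hump reported in Ref. [5], or decide whether a $\theta$-point exists.

The second consequence concerns attrition. Call a time *exposed* if the only earlier monomers within maximum-norm distance 3 of the tip are the three directly behind it. Place the tip at the origin, heading east. The six steps to $(0,1),(0,2),(-1,2),(-2,2),(-2,1),(-1,1)$ then trap the walk, and have probability at least $p_*^6$. By considering every seventh exposed time, we see that the growing walk has more than $7k$ exposed times with probability at most $(1-p_*^6)^k$.

Each occurrence of A supplies its own exposed time, at $g(-7,-2)$. By (II), the walk has at least $\alpha N$ exposed times with probability at least $S_N/2$. Together with Eq. (9), this gives, for every $0\le\beta_G<\infty$,
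$$0<\liminf_{N\to\infty}\frac{-\log S_N}{N}\le\limsup_{N\to\infty}\frac{-\log S_N}{N}<\frac12\log\big(1+e^{-\beta_G}+e^{-2\beta_G}\big).\tag{15}$$
In particular, if the attrition constant is proportional to $e^{-a\beta_G}$, as the data of Ref. [5] suggest, then $a\ge1$.

In summary, random contact energies describe the square lattice IGW exactly at infinite growth temperature, and fail with exponentially small overlap at every finite nonzero one. The failure persists when any summable homopolymer interaction of the form (2) is added. Its cause is that the growth rule remembers which of two strands came first, even when they do not touch. Independent annealed couplings of range two capture this memory exactly. Our constants are not explicit and the proof uses planarity, so the question remains open in three dimensions.
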